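# Optimality of the high-dimensional Rayleigh test beyond the Fisher–von Mises–Langevin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting, Paindaveine and Verdebout proved that the high-dimensional Rayleigh test is locally asymptotically most powerful invariant against Fisher–von Mises–Langevin (FvML) alternatives. They conjectured the same for every sufficiently smooth monotone angular function $f$ when $p=o(n^2)$. We find the limit of the invariant likelihood ratio for all rotationally symmetric alternatives satisfying a second-moment condition, with no relation between $n$ and $p$. It depends on only two parameters. Monotonicity forces the second to vanish, which makes the Rayleigh test optimal. We deduce that the conjecture holds for $f$ if and only if $\log f(x)=O(x^2)$. We also show that the Rayleigh test is uniformly optimal over all monotone log-concave alternatives if and only if $n=o(p^{3/2}\log p\,(\log\log p)^2)$.

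## 1. Setting and known results

Let $p=p_n\to\infty$ at an arbitrary rate. Let $\mu$ be the uniform law on $\mathcal S^{p-1}$ and $\mathrm P_0$ the law of an i.i.d. uniform sample. A rotationally symmetric law $P_{\theta,\nu}$ is determined by an axis $\theta\in\mathcal S^{p-1}$ and the law $\nu=\nu_n$ of $Z=\sqrt p\,X\cdot\theta$. Let $\gamma$ be the law of $Z$ under $\mu$. If $\nu=g\gamma$, we call $\nu$ *monotone* when $g$ is nondecreasing, and *log-concave* when $g$ is log-concave.

The axis is unknown. Put
$$Q_N=\int P_{\theta,\nu}^{\otimes N}\,\mu(d\theta),\qquad L_N=\frac{dQ_N}{d\mu^{\otimes N}}.$$
Then $L_n$ is the invariant likelihood ratio of [CPV17]. Fix $\alpha\in(0,1)$, and let the *power envelope* $\pi_n^*(\nu)$ be the largest power against $Q_n$ of a level-$\alpha$ test. By averaging over rotations, this is also the best power of an invariant test, and the maximin power over $\theta$ among all tests. The Rayleigh test rejects when
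$$R_n=\frac{\sqrt{2p}}n\sum_{i<j}X_i\cdot X_j>z_\alpha:=\Phi^{-1}(1-\alpha).$$

An *angular function* is a nondecreasing $f:\mathbb R\to[0,\infty)$, differentiable at $0$, with $f(0)=f'(0)=1$. Let $\nu_{f,\kappa}$ correspond to the density proportional to $f(\kappa\,x\cdot\theta)$. The FvML model is $f=\exp$.

The main theorem of [CPV17] (Theorem 4.2) states that, for $f=\exp$ and $\kappa_n=\tau_np^{3/4}/\sqrt n$ with $\tau_n>0$ bounded,
$$\log L_n=\frac{\tau_n^2}{\sqrt2}R_n-\frac{\tau_n^4}4+o_{\mathrm P_0}(1).\tag{1}$$
Section 4.2 of that paper conjectures (1) for every $f$ with five derivatives at $0$, provided $p=o(n^2)$.

To my knowledge, the expansion has remained known only for FvML alternatives. The closest later results are these.

- Ebner, García-Portugués and Verdebout [EGV25] use (1) to compute the FvML powers of Sobolev tests.
- For Watson alternatives, the optimal detection rate was found in [CPV22] for $p=o(n)$, where the Bingham test attains it, and by Jiang and Pham [JP25] for $n=o(p)$. Pham [P26] notes that no local asymptotic normality result is available for that model.
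- Gaussian limits of log-likelihood ratios are known in Gaussian spiked models [OMH13, BM18].

## 2. Results

Put $m_k=\int z^k\,d\nu$, $m=m_1$, and
$$A_n=\frac{nm^2}{\sqrt p},\qquad b_n=\sqrt{n/p}\,(m_2-1).$$
We consider the following hypothesis and conclusion.

**(H)** For some $\eta>0$, with $N=\lceil(1+\eta)n\rceil$, the density $L_N$ exists for large $n$ and $\limsup_n\mathrm E_0L_N^2<\infty$.

**(R)** $A_n$ is bounded and $\log L_n=A_nR_n/\sqrt2-A_n^2/4+o_{\mathrm P_0}(1)$.

Under (R), the Rayleigh test asymptotically attains the power envelope.

Let $u_i=p^{1/4}n^{-1/2}X_i$ and $M_i=(p/n)^{1/2}(X_iX_i^\top-I/p)$. With $\sum^*$ denoting a sum over distinct indices, define
$$U_j=\frac1{\sqrt2}\sum\nolimits^*u_{i_0}^\top M_{i_1}\cdots M_{i_j}u_{i_{j+1}}\quad(j\ge0),\qquad V_j=\frac1{\sqrt{2j}}\sum\nolimits^*\operatorname{tr}(M_{i_1}\cdots M_{i_j})\quad(j\ge2).$$
Thus $U_0=R_n$, and $V_2$ is the standardized Bingham statistic.

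**Theorem 1 (general alternatives).** *Let $(\nu_n)$ be any sequence satisfying (H). Then $A_n$ is bounded and $\limsup b_n^2\le1/(1+\eta)$. Pass to a subsequence on which $(A_n,b_n)\to(A,b)$, and put*
$$\sigma^2=\frac{A^2}{2(1-b^2)}-\frac12\log(1-b^2)-\frac{b^2}2.$$
*Under $\mathrm P_0$, the $U_j$ and $V_j$ converge jointly to independent standard normal variables, and*
$$\log L_n-\sum_{j=0}^J\frac{Ab^j}{\sqrt2}U_j-\sum_{j=2}^J\frac{b^j}{\sqrt{2j}}V_j+\frac{\sigma^2}2\longrightarrow0\tag{2}$$
*in probability as $n\to\infty$ and then $J\to\infty$. The envelope tends to $\Phi(\sigma-z_\alpha)$. The powers of the Rayleigh and Bingham tests tend to $\Phi(A/\sqrt2-z_\alpha)$ and $\Phi(b^2/2-z_\alpha)$. In particular, the Rayleigh test is asymptotically optimal if and only if $b=0$.*

**Theorem 2 (monotone alternatives).** *If the $\nu_n$ are monotone and satisfy (H), then $b_n\to0$ and (R) holds.*

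Neither theorem assumes smoothness or a parametric form. The remaining results do not assume (H).

**Theorem 3 (the conjecture).** *Let $\nu_n=\nu_{f,\kappa_n}$ with $\kappa_n=\tau_np^{3/4}/\sqrt n$.*

*(a) Given an angular function $f$, (1) holds for all $p_n=o(n^2)$ and all bounded $(\tau_n)$ if and only if $\log f(x)=O(x^2)$ as $x\to+\infty$.*

*(b) Given $p_n=o(n^2)$, (1) holds for all angular functions and all bounded $(\tau_n)$ if and only if $p_n=O(n^{2/3})$. Otherwise it fails for a smooth, strictly increasing $f$ equal to $\exp$ on $(-\infty,1]$.*

*(c) Suppose $p/n^2\to c\in(0,\infty)$, $\tau_n\to\tau>0$ and $\log f(x)=o(x^2)$ as $x\to+\infty$. Then (R) holds, with*
$$A_n\to\frac1{\sqrt c}\left(\frac{\mathrm E\,\xi f(\tau c^{1/4}\xi)}{\mathrm E f(\tau c^{1/4}\xi)}\right)^2,\qquad\xi\sim\mathcal N(0,1).$$

So the conjecture is false as literally stated. Under the necessary growth condition it is true, with one derivative instead of five. For bounded $f$, the limit in (c) is bounded in $\tau$. Hence formula (1) can fail at $p\asymp n^2$ even though the Rayleigh test remains optimal.

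Let $D_n(\nu)$ be the positive part of the difference between $\pi_n^*(\nu)$ and the power of the Rayleigh test.

**Theorem 4 (log-concave alternatives).**

*(a) Let $f$ be a log-concave angular function, and let $p_n\to\infty$ be arbitrary. Then (R) holds for $\nu_{f,\kappa_n}$ whenever $A_n$ is bounded, and $\sup_{\kappa>0}D_n(\nu_{f,\kappa})\to0$.*

*(b) The supremum of $D_n(\nu)$ over all monotone log-concave $\nu$ tends to $0$ if and only if*
$$n=o\big(p^{3/2}\log p\,(\log\log p)^2\big).\tag{3}$$

The case $f=\exp$ of (a) contains the theorem of [CPV17].

For bounded densities there is a converse to (H). Let $\Pi_r$ be the Poisson operator, which multiplies spherical harmonics of degree $k$ by $r^k$. Put
$$g_\theta(x)=g(\sqrt p\,x\cdot\theta),\qquad G(r)=\langle g_\theta,\Pi_rg_\theta\rangle_{L^2(\mu)}.$$

**Theorem 5 (bounded densities).** *Let $\nu_n=g_n\gamma$ with $\sup_n\|g_n\|_\infty<\infty$. The following are equivalent.*

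1. *For no integer $k\ge1$ is there, along a subsequence, a test of $\mathrm P_0$ against $Q_{kn}$ with both error probabilities tending to $0$.*
2. *$A_n$ is bounded and $\displaystyle\sup_{1/4\le r<1}\frac{n(G(r)-1)}{p\log(1/(1-r))}\to0$.*
3. *(H) holds for every $\eta>0$.*
4. *For every integer $k\ge1$, (R) holds at sample size $kn$, with the same $p_n$ and $\nu_n$.*

I do not claim this equivalence for unbounded densities.

**Corollary 6 (axial alternatives).** *Let $f$ be an angular function with $\log f(x)=O(x)$ as $x\to+\infty$. Consider densities proportional to $f(\kappa_n(x\cdot\theta)^2)$, where $p=o(n)$ and $\kappa_n=\tau p^{3/2}/\sqrt n$. (The Watson model is $f=\exp$.) If $0<|\tau|<1/2$, then (2) holds with $A=0$ and $b=2\tau$, and the Bingham test does not attain the envelope. If $|\tau|\ge1/2$, the envelope tends to $1$.*

**Credit for methods.** The second-moment method for mixtures is classical and is associated with Ingster. Orthogonal expansions of hidden-direction likelihood ratios appear in [DH22]. Cycle expansions go back to [ALR87, J95]; see also [BM18]. The main new steps are that (H) by itself eliminates all harmonics of degree at least three, and that monotonicity then eliminates degree two.

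## 3. Preliminaries

Throughout, $p$ is large, and $c,C$ denote positive constants independent of $n$. Unmarked expectations and norms refer to the uniform law.

**The law $\gamma$.** Its density is $w(z)=w(0)(1-z^2/p)^{(p-3)/2}$ on $|z|<\sqrt p$. We use these standard facts:

- $w\le1$, and $w(z)\ge ce^{-z^2}$ for $z^2\le p/2$.
- The ratio of $w$ to the standard normal density tends to $1$ uniformly on $|z|\le p^{1/5}$.
- $Z$ is sub-Gaussian: $\mathrm Ee^{\lambda Z}\le e^{\lambda^2/2}$.

For a uniform vector $x$, odd moments vanish and
$$\mathrm E\,x_{a_1}\cdots x_{a_{2e}}=\frac1{p(p+2)\cdots(p+2e-2)}\sum_{\text{pairings}}\ \prod_{\{s,t\}}\delta_{a_sa_t}.\tag{4}$$

**Harmonics.** Let $h_k$ be the orthonormal (Gegenbauer) polynomials of $\gamma$. They satisfy $zh_k=\omega_{k+1}h_{k+1}+\omega_kh_{k-1}$, where
$$\omega_k^2=\frac{pk(k+p-3)}{(2k+p-2)(2k+p-4)}=\frac p4\left(1-\frac{(p-3)^2-1}{(2k+p-3)^2-1}\right).$$
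Hence $\omega_k$ is nondecreasing in $k$, and $\omega_k^2\to k$ as $p\to\infty$.

We have $h_k(\sqrt p\,t)=\sqrt{d_k}P_k(t)$, where $|P_k|\le P_k(1)=1$ and $d_k\le p^k$ is the dimension of the space of harmonics of degree $k$. In particular, $d_1=p$ and $d_2=(p-1)(p+2)/2$. The Funk–Hecke formula gives
$$\mathrm E\,h_j(\sqrt pX\cdot\theta)h_k(\sqrt pX\cdot\theta')=\delta_{jk}P_k(\theta\cdot\theta').$$
Put $a_k=\int h_k\,d\nu$, so that $a_0=1$ and $a_1=m$. For $g\in L^2$,
$$\langle g_\theta,g_{\theta'}\rangle=K(\theta\cdot\theta'),\qquad K(t)=\sum_ka_k^2P_k(t),\qquad G(r)=\sum_ka_k^2r^k.$$
Thus $\mathrm E_0L_N^2=\mathrm EK(T)^N$, where $T=\theta\cdot\theta'$ for independent uniform $\theta,\theta'$.

The operator $\Pi_r$ is a symmetric Markov operator with kernel $(1-r^2)/|x-ry|^p\le(1-r)^{-p}$. Beckner's theorem [B92] states that
$$\|\Pi_rF\|_{q'}\le\|F\|_q\quad\text{if }1<q\le q'<\infty\text{ and }r^2\le\frac{q-1}{q'-1}.\tag{5}$$

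**The Rayleigh statistic.** Put $s^2=m_2-m^2$. The exact formulas in the proof of [CPV17, Proposition 5.1] give, under $Q_n$,
$$\mathrm E_{Q_n}R_n=\frac{(n-1)m^2}{\sqrt{2p}},\qquad\operatorname{Var}_{Q_n}R_n\le2+\frac{s^4+2nm^2s^2}p.$$
By Chebyshev's inequality,
$$A_n\to\infty\ \text{ and }\ s^2=o(nm^2)\quad\Longrightarrow\quad R_n\to\infty\text{ in }Q_n\text{-probability}.\tag{6}$$

## 4. Proof of Theorem 1

### Step 1. Orthogonal decomposition

Applying the Markov kernel $\Pi_r$ to each observation preserves rotational symmetry and produces a bounded density. It replaces $L_N$ by $\Pi_r^{\otimes N}L_N$, so it preserves (H), and it replaces $a_k$ by $r^ka_k$. For $r=r_n$ close enough to $1$, it changes $L_n$ by $o(1)$ in $L^2$, and changes $A_n$, $b_n$ and $na_3^2/\sqrt{d_3}$ by $o(1)$. We may therefore assume that each $\nu_n$ has a bounded density $g$.

Set
$$W=n(K(T)-1)=\sum_{k\ge1}c_kh_k(\sqrt p\,T),\qquad c_k=\frac{na_k^2}{\sqrt{d_k}}\ge0.$$
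For each $n$ the series converges absolutely and uniformly. Here $c_1=A_n$ and $c_2=(1+o(1))b_n^2/\sqrt2$. Expanding the product in $L_n$ gives
$$L_n=\sum_{k=0}^nH_k,\qquad H_k=\sum_{|I|=k}\int\prod_{i\in I}(g_\theta(X_i)-1)\,\mu(d\theta).$$
Terms with different $I$ are orthogonal, so $\|H_k\|_2^2=\binom nkn^{-k}\mathrm EW^k$. The same decomposition of $L_N$, together with (H), gives $\binom Nkn^{-k}\mathrm EW^k\le C$. Since $\binom nk/\binom Nk\le(n/N)^k$, we get, with $C$ independent of $k$,
$$\|H_k\|_2^2\le C(1+\eta)^{-k},\qquad\limsup_n\mathrm EW^k\le Ck!.\tag{7}$$
As $\mathrm EW^2=\sum c_k^2$, both $A_n$ and $b_n$ are bounded. Pass to a subsequence on which they converge.

### Step 2. Harmonics of degree at least three are negligible

Let $W_*=\sum_{k\ge3}c_kh_k(\sqrt p\,T)$. We claim that
$$\mathrm EW_*^2=\sum_{k\ge3}c_k^2\to0.\tag{8}$$
Each $P_k(\theta\cdot\theta')$ is a positive semidefinite kernel. By the Schur product theorem, every product of the $P_k(T)$ has nonnegative expectation. We may therefore discard terms in the expansion of $\mathrm EW^{2j}$ to obtain
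$$\mathrm EW^{2j}\ge\sum_{k_1,\dots,k_j\ge3}c_{k_1}^2\cdots c_{k_j}^2\,\|h_{k_1}\cdots h_{k_j}\|_2^2.$$

Put $\Omega_k=\omega_1\cdots\omega_k$. The leading coefficient of $h_k$ is $1/\Omega_k$. So the coefficient of $h_{k_1+\dots+k_j}$ in $h_{k_1}\cdots h_{k_j}$ is
$$\frac{\Omega_{k_1+\dots+k_j}}{\Omega_{k_1}\cdots\Omega_{k_j}}.$$
This ratio is nondecreasing in each $k_i$, because $\omega_k$ is nondecreasing. Consequently
$$\mathrm EW^{2j}\ge\frac{\Omega_{3j}^2}{\Omega_3^{2j}}(\mathrm EW_*^2)^j,\qquad\frac{\Omega_{3j}^2}{\Omega_3^{2j}}\to\frac{(3j)!}{6^j}.$$
By (7), for every $j$,
$$\limsup_n\mathrm EW_*^2\le6\left(\frac{C(2j)!}{(3j)!}\right)^{1/j}\le\frac{3C^{1/j}}j.$$
Letting $j\to\infty$ proves (8).

Define $H_k^\flat$ like $H_k$, with $g-1$ replaced by $a_1h_1+a_2h_2$. By the Funk–Hecke formula, for fixed $k$,
$$\|H_k-H_k^\flat\|_2^2=\binom nkn^{-k}\big(\mathrm EW^k-\mathrm E(W-W_*)^k\big)\to0.\tag{9}$$
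The convergence follows from (8) and Cauchy–Schwarz, since each moment of $W$ and of $W-W_*$ is bounded in $n$.

### Step 3. A limit theorem for paths and cycles

A *diagram* $\Gamma$ is a finite loopless multigraph whose vertices have degree $1$ or $2$. Its components are paths and cycles. Let $\operatorname{aut}\Gamma$ count automorphisms, acting on both vertices and edges. It equals $2$ for a path and $2j$ for a cycle of length $j\ge2$.

Define $S_\Gamma$ as follows. Give the vertices distinct sample indices $i\le n$, and give the edges arbitrary coordinate indices $a\le p$. A vertex of degree one contributes $(u_i)_a$, and a vertex of degree two contributes $(M_i)_{aa'}$, where $a,a'$ are the indices of its edges. Multiply these contributions and sum over all assignments.

For connected diagrams $\Lambda$, the variables $\Xi_\Lambda=S_\Lambda/\sqrt{\operatorname{aut}\Lambda}$ are exactly the $U_j$ and $V_j$. Let $(\xi_\Lambda)$ be independent standard normal variables, and let $\mathrm{He}_l$ be the monic Hermite polynomials. If $\Gamma$ has $l_\Lambda$ components of type $\Lambda$, put
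$$\widehat S_\Gamma(\xi)=\prod_\Lambda(\operatorname{aut}\Lambda)^{l_\Lambda/2}\,\mathrm{He}_{l_\Lambda}(\xi_\Lambda).$$

**Lemma 7.** *For any diagrams $\Gamma_1,\dots,\Gamma_q$, as $n,p\to\infty$,*
$$\mathrm E_0\prod_tS_{\Gamma_t}\to\mathrm E\prod_t\widehat S_{\Gamma_t}(\xi).$$

*Proof.* Suppose the disjoint union of the diagrams has $v$ vertices and $e$ edges. Partition its vertices into blocks according to equality of sample indices. A block contains at most one vertex of each $\Gamma_t$. A singleton block gives expectation zero, so we may assume that the number $B$ of blocks is at most $v/2$.

The normalizations in $u_i$ and $M_i$ contribute $n^{-v/2}p^{e/2}$. Apart from these, (4) shows that a block with $d$ half-edges contributes a linear combination of products of Kronecker deltas. These products are indexed by the pairings of its half-edges, and their coefficients are $O(p^{-d/2})$.

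Choose one pairing in each block. The edges then join into $\ell$ closed circuits, and summing over coordinates gives $p^\ell$. The two ends of an edge lie in different blocks, so every circuit has at least two edges and $\ell\le e/2$. The contribution of this choice is
$$O\big(n^{B-v/2}p^{\ell-e/2}\big).$$
It tends to zero unless all blocks have two vertices and all circuits have two edges.

For two-vertex blocks, we have $\mathrm Ex_ax_b=\delta_{ab}/p$, vertices of different degrees give zero, and
$$\mathrm E\Big(x_ax_b-\frac{\delta_{ab}}p\Big)\Big(x_cx_d-\frac{\delta_{cd}}p\Big)=\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-2\delta_{ab}\delta_{cd}/p}{p(p+2)}.$$
The last term has an extra factor $1/p$ and is negligible.

Each surviving choice thus matches vertices with vertices and edges with edges, preserving incidence. Equivalently, it pairs off the components, never within the same $\Gamma_t$, and selects an isomorphism for each pair. Each such choice contributes $1+o(1)$. By Wick's formula for products of Hermite polynomials, their number is $\mathrm E\prod_t\widehat S_{\Gamma_t}(\xi)$. ∎

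By the method of moments, $\Xi\to\xi$ in finite-dimensional distributions. Expanding the square and applying the lemma to each term also gives
$$\|S_\Gamma-\widehat S_\Gamma(\Xi)\|_2\to0.\tag{10}$$

### Step 4. Summation

With $y=\sqrt p\,\theta$ and $b_n'=b_n(p+2)/(p-1)$,
$$(a_1h_1+a_2h_2)(\sqrt pX_i\cdot\theta)=\operatorname{sgn}(m)\sqrt{A_n}\,y^\top u_i+\tfrac12b_n'\,y^\top M_iy.$$
Insert this into $H_k^\flat$, write $\sum_{|I|=k}=\frac1{k!}\sum^*$, and integrate over $\theta$ using (4). Pairings with a loop vanish because $\operatorname{tr}M_i=0$. A diagram with $k_1$ vertices of degree one and $k_2$ of degree two arises in $k!\,2^{k_2}/\operatorname{aut}\Gamma$ ways. Summing over isomorphism classes of diagrams with $k$ vertices, we get
$$H_k^\flat=\sum_\Gamma\big(A^{k_1/2}b^{k_2}+o(1)\big)\frac{S_\Gamma}{\operatorname{aut}\Gamma}.$$

Let $x_\Lambda=Ab^j/\sqrt2$ for the path with $j$ inner vertices, and $x_\Lambda=b^j/\sqrt{2j}$ for the $j$-cycle. Write $|\Lambda|$ for the number of vertices. Since $\operatorname{aut}\Gamma=\prod_\Lambda(\operatorname{aut}\Lambda)^{l_\Lambda}l_\Lambda!$, (9) and (10) yield
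$$\|H_k-F_k(\Xi)\|_2\to0,\qquad F_k(\xi):=\sum_{\sum l_\Lambda|\Lambda|=k}\ \prod_\Lambda\frac{x_\Lambda^{l_\Lambda}\mathrm{He}_{l_\Lambda}(\xi_\Lambda)}{l_\Lambda!}.\tag{11}$$
The terms of $F_k(\xi)$ are orthogonal, so (7) gives
$$\frac{b^{2k}}{2k}\le\mathrm EF_k(\xi)^2\le C(1+\eta)^{-k}\qquad(k\ge2).$$
Hence $b^2\le1/(1+\eta)$ and $\sum_\Lambda x_\Lambda^2=\sigma^2<\infty$. The Hermite generating function now gives
$$\sum_kF_k(\xi)=\exp\Big(\sum_\Lambda x_\Lambda\xi_\Lambda-\frac{\sigma^2}2\Big)\quad\text{in }L^2.\tag{12}$$

Let $\Delta_J(\Xi)$ be the total of the two finite sums in (2). Then
$$L_n-e^{\Delta_J(\Xi)-\sigma^2/2}=\sum_{k>J}H_k+\sum_{k\le J}\big(H_k-F_k(\Xi)\big)+\Big[\sum_{k\le J}F_k(\Xi)-e^{\Delta_J(\Xi)-\sigma^2/2}\Big].$$
Let $n\to\infty$ and then $J\to\infty$. The first term vanishes by (7), and the second by (11). The third converges in law to the same function of $\xi$, which vanishes by (12). Since $\Delta_J(\xi)$ is centred normal with variance at most $\sigma^2$, we may take logarithms. This proves (2).

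Thus $(\log L_n,U_0,V_2)$ has a Gaussian limit. Its first coordinate is $\mathcal N(-\sigma^2/2,\sigma^2)$ and has covariances $A/\sqrt2$ and $b^2/2$ with the other two. The power statements follow from Le Cam's third lemma and the Neyman–Pearson lemma. ∎

By a subsequence argument, (H) and $b_n\to0$ together imply (R).

## 5. Proof of Theorem 2

Take $g$ nondecreasing and right-continuous. If $q$ is a polynomial with $\mathrm Eq(Z)=0$, Fubini's theorem gives
$$\int q\,d\nu=\int\mathrm E[q(Z);Z>y]\,dg(y).\tag{13}$$
Put $\psi(y)=(p-y^2)w(y)/(p-1)$. Differentiation in $y$ verifies that
$$\mathrm E[Z;Z>y]=\psi(y),\qquad p\,\mathrm E[Z^2-1;Z>y]=(p-1)y\psi(y),$$
$$\mathrm E[(p+1)Z^3-2pZ;Z>y]=(p-1)y^2\psi(y).$$
Cauchy–Schwarz for the positive measure $\psi\,dg$ gives
$$p^2(m_2-1)^2\le(p-1)\,m\,\big((p+1)m_3-2pm\big)\le p^2\,m\,m_3.$$
Since $z^3=\Omega_3h_3(z)+3pz/(p+2)$, we have $m_3\le C(|a_3|+m)$. Using $nm^2=A_n\sqrt p$ and $na_3^2\le c_3p^{3/2}$, we obtain
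$$b_n^2\le\frac{Cn}p\big(m|a_3|+m^2\big)\le C\Big(\sqrt{A_nc_3}+\frac{A_n}{\sqrt p}\Big).$$
This tends to zero by (8). ∎

## 6. Criteria for (H), and proof of Theorem 5

**Lemma 8.** *Let $\nu_n=g\gamma$ with $g=g_n\in L^2$.*

*(i) If $n\log\|g\|_2^2=O(\sqrt p)$, then (H) holds for every $\eta$.*

*(ii) Suppose $A_n$ is bounded and, for some $\lambda>0$, all large $n$ and all $r\in[0,1)$,*
$$n\big(G(r)-1-m^2r\big)\le\lambda p\log\frac1{1-r^2}.$$
*Then (H) holds for every $\eta>0$ with $2\lambda(1+\eta)<1$.*

*Proof.* Let $x$ be uniform on the sphere. The polynomial $(x_1+ix_2)^k$ is harmonic and equals $1$ at the first basis vector. Averaging over the rotations that fix this vector gives Laplace's formula
$$P_k(x_1)=\mathrm E[(x_1+ix_2)^k\mid x_1].$$
With $\varrho=(x_1^2+x_2^2)^{1/2}$, it follows that $0\le K(x_1)\le\mathrm E[G(\varrho)\mid x_1]$. By Jensen's inequality,
$$\mathrm E_0L_N^2\le\mathrm EG(\varrho)^N.$$
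The variable $Y=-\frac{p-2}2\log(1-\varrho^2)$ is standard exponential, and $\varrho^2\le2Y/(p-2)$.

For (i), (5) and Hölder's inequality, with $\|g\|_1=1$, give
$$G(r)=\|\Pi_{\sqrt r}\,g_\theta\|_2^2\le\|g\|_{1+r}^2\le\exp\big(2r\log\|g\|_2^2\big).$$
Thus $G(\varrho)^N\le e^{C\sqrt Y}$. For (ii), the inequality $G\le e^{G-1}$ gives
$$G(\varrho)^N\le\exp\big(C\sqrt Y+(2\lambda(1+\eta)+o(1))Y\big).$$
In both cases the expectation is bounded. ∎

The converse uses the change-of-measure form of Jensen's inequality, familiar from PAC-Bayesian bounds.

**Lemma 9.** *Suppose $g\le B$, where $B\ge1$ is fixed. Suppose that, for some $r=r_n\in[1/4,1)$,*
$$n(G(r)-1)\ge16Bp\log\frac1{1-\sqrt r}.$$
*Then some test of $\mathrm P_0$ against $Q_n$ has both error probabilities tending to $0$.*

*Proof.* Put $\varphi_\theta=\Pi_{\sqrt r}\,g_\theta-1$, $v=\|\varphi_\theta\|_2^2=G(r)-1$ and $\lambda=1/(4B)$. Then $|\varphi_\theta|\le B$ and $nv\to\infty$. Reject when
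$$\mathcal E:=\int\exp\Big(\lambda\sum_i\varphi_{\theta'}(X_i)\Big)\mu(d\theta')\ge e^{n\lambda v/2}.$$
Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\mathrm E_0\mathcal E\le e^{n\lambda^2v}\le e^{n\lambda v/4}$. So the size tends to $0$.

Suppose the true axis is $\theta$. The probability measure $\Pi_{\sqrt r}(\theta,d\theta')$ has density at most $(1-\sqrt r)^{-p}\le e^{n\lambda v/4}$. Jensen's inequality under this measure gives
$$\log\mathcal E\ge\lambda\sum_i(\Pi_rg_\theta-1)(X_i)-n\lambda v/4.$$
Under $P_{\theta,\nu}$, the summands have mean $v$ and variance at most $Bv$. Their sum therefore exceeds $3nv/4$ with probability tending to $1$. ∎

**Proof of Theorem 5.** On $[1/4,1)$, the functions $-\log(1-r^a)$ for $a=\frac12,1,2$ are within constant factors of each other.

$1\Rightarrow2$. Here $s^2\le\|g\|_\infty$, so (6) shows that $A_n$ is bounded. If the supremum stayed away from $0$ along a subsequence, Lemma 9 would apply at sample size $kn$ for some large $k$.

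$2\Rightarrow3$. For $r\le1/4$, we have $G(r)-1-m^2r\le16r^2(G(1/4)-1)$. Hence Lemma 8(ii) applies with every $\lambda>0$.

$3\Rightarrow4$. Apply Theorem 1 at sample size $kn$. Since $\eta$ is arbitrary, $b=0$.

$4\Rightarrow1$. By Le Cam's first lemma, (R) implies contiguity. ∎

## 7. Proofs of Theorem 3 and Corollary 6

For $\nu_{f,\kappa}$, put $\varepsilon=\kappa/\sqrt p$, so that $g(z)=f(\varepsilon z)/\mathrm Ef(\varepsilon Z)$. In Theorem 3, $\varepsilon^2=\tau_n^2\sqrt p/n$.

**Sufficiency in (a) and (b).** Suppose $\varepsilon\to0$, and either $\log f(x)=O(x^2)$ or $\kappa_n$ is bounded. The latter holds when $p=O(n^{2/3})$. In both cases,
$$|f(x)-1|\le C|x|e^{Cx^2}\qquad(|x|\le\kappa_n).$$
The variable $(f(\varepsilon Z)-1)/\varepsilon-Z$ tends to $0$ in probability, by differentiability at $0$. It is bounded in $L^4$ by sub-Gaussianity, so it tends to $0$ in $L^2$. Therefore $\mathrm Ef(\varepsilon Z)=1+o(\varepsilon)$, and
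$$\|g-1-\varepsilon Z\|_2=o(\varepsilon),\qquad m\sim\varepsilon,\qquad\|g\|_2^2-1\sim\varepsilon^2.\tag{14}$$
Hence $A_n=\tau_n^2+o(1)$, and Lemma 8(i) applies. Theorem 2 gives (1).

**Necessity in (a) and (b).** Take $\tau_n=1$ and $p=o(n^2)$, so that $\varepsilon\to0$. We first show that (1) fails if $\mathrm Ef(\varepsilon Z)\to\infty$ along a subsequence.

Along that subsequence, $g\le f(1)/\mathrm Ef(\varepsilon Z)\to0$ on $z\le1/\varepsilon$. Hence $m\to\infty$, and eventually
$$s^2\le\sqrt p\int|z|\,d\nu\le2\sqrt p\,m.$$
So $A_n=m^2/\varepsilon^2\to\infty$ and $s^2/(nm^2)\le2\varepsilon^2/m\to0$. By (6), $\mathrm E_0[L_n;R_n\le t]\to0$ for every $t$. As $R_n$ is tight under $\mathrm P_0$, we get $L_n\to0$ in $\mathrm P_0$-probability. This contradicts (1).

For (a), suppose $\log f(x)$ is not $O(x^2)$. Choose $x_j\ge1$ with $\log f(x_j)\ge j^2x_j^2$. Choose increasing integers $n_j$, divisible by $j$, such that $p_{n_j}:=(n_j/j)^2\ge8jx_j^2$. Set $p_n=n$ for all other $n$. Then $p_n\to\infty$ and $p_n=o(n^2)$. Along $(n_j)$ we have $\varepsilon^2=1/j$, and
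$$\mathrm Ef(\varepsilon Z)\ge f(x_j)\,\gamma(Z>x_j\sqrt j)\ge c\exp\big((j^2-4j)x_j^2\big)\to\infty.$$

For (b), suppose $p_n$ is not $O(n^{2/3})$. Then $\kappa_{n_j}\uparrow\infty$ along some subsequence. Extend $\exp$ from $(-\infty,1]$ to a smooth, strictly increasing $f$ that grows fast enough to make $f(\kappa_{n_j}/2)\,\gamma(Z>\sqrt{p_{n_j}}/2)\to\infty$. Then $\mathrm Ef(\varepsilon Z)\to\infty$ along $(n_j)$.

**Part (c).** Now $\varepsilon\to\tau c^{1/4}$. By sub-Gaussianity, $f(\varepsilon Z)$ is bounded in every $L^q$ with $q<\infty$. Also $\mathrm Ef(\varepsilon Z)\ge1/2$. Since $n=O(\sqrt p)$, Lemma 8(i) and Theorem 2 give (R). The limit of $A_n$ follows from $Z\Rightarrow\xi$, uniform integrability, and the almost-everywhere continuity of $f$. ∎

**Proof of Corollary 6.** Here $g(z)\propto f(\varepsilon z^2)$, with $\varepsilon=\tau\sqrt{p/n}\to0$. The argument for (14) gives
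$$\|g-1-\varepsilon(Z^2-1)\|_2=o(|\varepsilon|).$$
By symmetry $m=0$. Moreover, $b_n\to2\tau$ and
$$n(G(r)-1)\le nr^2\|g-1\|_2^2=(2\tau^2+o(1))\,pr^2.$$
For $0<|\tau|<1/2$, Lemma 8(ii) and Theorem 1 apply. The Bingham test misses the envelope because $\sigma^2=\sum_{j\ge2}b^{2j}/(2j)>b^4/4$.

For $|\tau|\ge1/2$, use only a fraction $t$ of the sample. This replaces $\tau$ by $\tau\sqrt t$. Since $\sigma\to\infty$ as $|\tau|\sqrt t\uparrow1/2$, the envelope tends to $1$. ∎

## 8. Proof of Theorem 4

Let $g$ be nondecreasing and log-concave. Since $-(\log w)''\ge(p-3)/p\ge1/2$, the Lebesgue density of $\nu$ is a log-concave multiple of the $\mathcal N(0,2)$ density. The Brascamp–Lieb variance inequality [BL76] therefore gives $s^2\le2$.

**Lemma 10.** *There are absolute constants $m_*,C>0$ such that, for such $g$ and large $p$:*

*(i) $\|g-1\|_1\le Cm$.*

*(ii) If $m\le p^{1/4}$, then $\log\|g\|_2^2\le C(1+m^2)$.*

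*(iii) If $m\le m_*$, then $g(1)/g(0)\le1+Cm$, and for $1\le v\le\sqrt{p/2}$,*
$$\|g-1\|_2^2\le C\big(m/v+m^2e^{2v^2}\big).$$

*Proof.* By (13), $m=\int\psi\,dg$. The function $\psi$ is even and decreases in $|y|$. Since $\mathrm E[Z\mid Z>|y|]\ge\max(|y|,\mathrm E|Z|)$,
$$\psi(y)\ge\max(|y|,c)\,\gamma(Z>|y|).\tag{15}$$

(i) Write $g(z)-1=\int\big(\mathbf 1\{z\ge y\}-\gamma(Z\ge y)\big)\,dg(y)$. The integrand has $L^1$ norm at most $2\gamma(Z>|y|)$. Now apply (15).

(ii) Put $y=m+2$. Chebyshev's inequality gives $\nu(Z\le y)\ge1/2$, so $g(y)\ge1/2$. Also $g(2y)\le1/\gamma(Z>2y)\le e^{Cy^2}$. By concavity, the slope of $\log g$ beyond $2y$ is at most $Cy$. Thus $g(z)\le e^{Cy^2+Cy|z|}$ for all $z$, and sub-Gaussianity gives the claim.

(iii) By monotonicity and (i), $1/2\le1-2\|g-1\|_1\le g(0)\le2$ when $m_*$ is small. Also $g(1)-g(0)\le m/\psi(1)\le Cm$, which proves the first claim. Log-concavity then gives $g(z)\le g(1)e^{Cm(z-1)}$ for $z\ge1$, and so
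$$\|(g-g(1))_+\|_2\le Cm.$$
Next,
$$g(1)-g(-v)\le m/\psi(v)\le Cme^{v^2}.$$
Finally, $g(-v)\le2$ and (15) give
$$\|(g(-v)-g)_+\|_2^2\le2\int_{y\le-v}\gamma(Z<y)\,dg(y)\le2m/v.$$
These three bounds control $\|g-g(1)\|_2$, which is at least $\|g-1\|_2$. ∎

For the positive assertions of Theorem 4, it suffices to treat an arbitrary sequence of alternatives and to pass to subsequences.

- If $A_n\to\infty$, the Rayleigh power tends to $1$ by (6), so $D_n\to0$.
- If $A_n$ is bounded and $m$ is bounded away from $0$, then eventually $m\le p^{1/4}$. Lemma 10(ii) gives $n\log\|g\|_2^2=O(nm^2)=O(\sqrt p)$, so Lemma 8(i) and Theorem 2 give (R).

It remains to prove (H) when $A_n$ is bounded and $m\to0$.

### Part (a)

Lemma 10(iii) gives $f(\varepsilon)=g(1)/g(0)\to1$. Since $f$ is nondecreasing and $f'(0)=1$, this forces $\varepsilon\to0$. Log-concavity gives $f(x)\le e^x$, so (14) holds. Hence $n\log\|g\|_2^2=O(nm^2)=O(\sqrt p)$, and Lemma 8(i) applies. ∎

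For $f=\exp$, (13) gives $m=\varepsilon(p-m_2)/(p-1)$, with $m_2\le m^2+2$. So $m\sim\varepsilon$ whenever $\varepsilon^2=o(p)$. This recovers (1) in the FvML case for all $p_n\to\infty$.

### Part (b): sufficiency

Apply Lemma 10(iii) with $v^2=(\log p)/10$. Since $nm^2=O(\sqrt p)$, condition (3) gives
$$n\|g-1\|_2^2\le C\left(\frac{\sqrt n\,p^{1/4}}{\sqrt{\log p}}+p^{7/10}\right)=o(p\log\log p).$$
Let $j$ be the largest integer with $9^j\le p^{1/5}$. By (5), Hölder's inequality and Lemma 10(i),
$$\begin{aligned}
n\sum_{k=1}^{2j}a_k^2&\le9^jn\|\Pi_{1/\sqrt3}(g_\theta-1)\|_2^2\le9^jn\|g-1\|_{4/3}^2\\
&\le9^jn\|g-1\|_1\|g-1\|_2=O\big(p^{19/20}\sqrt{\log\log p}\big)=o(p).
\end{aligned}$$
The series $-\log(1-r^2)=\sum_{i\ge1}r^{2i}/i$ dominates both $r^2$ and $r^{2j}\log j$. Also $\log j\sim\log\log p$. Therefore, uniformly in $r$,
$$n\big(G(r)-1-m^2r\big)\le o(p)\,r^2+o(p\log\log p)\,r^{2j}\le o(p)\log\frac1{1-r^2}.$$
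Lemma 8(ii) gives (H). ∎

### Part (b): necessity

Suppose (3) fails. Pass to a subsequence on which $n\ge cp^{3/2}\log p\,(\log\log p)^2$ and one of the following holds throughout.

- Case 1: $n\le p^2$. Put $\ell=\log\log p$.
- Case 2: $n>p^2$. Put $\ell=\log n$.

Let $\delta=1000\,p\ell/n$, which tends to $0$. Define $v$ by $\gamma(Z<-v)=\delta$, and take
$$g(z)=\frac{\mathbf 1\{z\ge-v\}}{1-\delta}.$$
This is the uniform law with a small cap removed. It is monotone and log-concave.

*The Rayleigh test is not consistent.* Sub-Gaussianity and Jensen's inequality give $\mathrm E[Z\mid Z>v]\le\sqrt{2\log(1/\delta)}$. Hence $m\le C\delta\sqrt{\log n}$, and in both cases
$$A_n\le\frac{Cp^{3/2}\ell^2\log n}n=O(1).$$
Pass to a subsequence with $A_n\to A$. A special case of [CPV17, Theorem 5.2] states that if $m\ge0$, $A_n\to A$, $s^2\to1$ and $m_4=O(1)$, then the Rayleigh power tends to $\Phi(A/\sqrt2-z_\alpha)$. These conditions hold here, and the limit is less than $1$.

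*A consistent test exists.* Put $(\Delta,V)=(1/v,2v)$ in Case 1, and $(\Delta,V)=(\delta/2,\sqrt p)$ in Case 2. For large $n$,
$$\gamma(-V<Z<-v-\Delta)\ge\delta/4.\tag{16}$$
In Case 1, $v\asymp\sqrt{\log p}$, and the normal approximation to $w$ shows that the left side is $(e^{-1}+o(1))\delta$. In Case 2, (16) follows from $w\le1$.

Define $r$ by $1-r=\Delta^2/(4V^2+8)$. In both cases, for large $n$, we have $r\ge1/4$ and
$$\log\frac1{1-\sqrt r}\le\log\frac{8V^2+16}{\Delta^2}\le3\ell.$$
Let $X$ be uniform, draw $X'$ from $\Pi_r(X,\cdot)$, and put $Z'=\sqrt p\,X'\cdot\theta$. We can write $X'=tX+\sqrt{1-t^2}\,S$. Here $S$ is a uniform unit vector orthogonal to $X$, and $t\in[-1,1]$ is independent of $(X,S)$ with mean $r$. Both $(1-t)^2$ and $1-t^2$ are at most $2(1-t)$, so
$$\mathrm E[(Z'-Z)^2\mid X]\le(1-r)(2Z^2+4).$$
On the event in (16), Chebyshev's inequality therefore gives $\mathrm P(Z'<-v\mid X)\ge1/2$. Hence
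$$G(r)-1=\frac{\mathrm P(Z<-v,\ Z'<-v)-\delta^2}{(1-\delta)^2}\ge\frac\delta8-\delta^2\ge\frac\delta{10}.$$
Thus $n(G(r)-1)\ge100\,p\ell\ge32p\log\frac1{1-\sqrt r}$. Lemma 9 with $B=2$ gives $\pi_n^*\to1$. So $D_n$ stays bounded away from $0$ along the subsequence. ∎
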